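# The converse Bercovici–Pata theorem for tree convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Jekel and Wang proved that convergence of Boolean convolution powers implies convergence of iterated tree convolutions, and asked whether the converse holds. We replace their sufficient condition by a necessary and sufficient one, and deduce Khintchine's theorem for tree convolutions. The literal converse holds for all trees when the limit has mean zero or compact support, and for normalized sums of a fixed law. It holds for all limit laws when more than half of the root's children are leaves. In general it is false. For the operation $\mu\mapsto\mu^{\uplus a}\rhd\mu^{\uplus b}$, it holds exactly when $a\le b$.

## 1. Introduction

Let $\mathcal P$ be the set of probability measures on $\mathbb R$ with the weak topology, and let $\mathbb H$ be the upper half-plane. Put
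$$F_\mu(z)=\Big(\int\frac{d\mu(t)}{z-t}\Big)^{-1},\qquad \phi_\mu(z)=F_\mu(z)-z.$$
Thus $\phi_\mu=-K_\mu$ in the notation of [DJW]. Boolean powers, monotone convolution and dilation by $c>0$ satisfy
$$\phi_{\mu^{\uplus t}}=t\phi_\mu,\qquad F_{\mu\rhd\nu}=F_\mu\circ F_\nu,\qquad \phi_{c\cdot\mu}(z)=c\,\phi_\mu(z/c).$$

A *tree* $T$ is a rooted tree of bounded degree, with root $o$. Write $\operatorname{ch}(v)$ for the set of children of $v$, and set
$$d_v=|\operatorname{ch}(v)|,\qquad n(T)=d_o\ge1,\qquad M(T)=\sup_v d_v/n(T)\ge 1.$$
The tree convolution $\boxplus_T\mu=\boxplus_T(\mu,\dots,\mu)$ of [JL, DJW] has $F$-transform $F_o$, where
$$F_v(z)=z+\sum_{w\in\operatorname{ch}(v)}\phi_\mu(F_w(z)).\tag{1.1}$$
For an infinite tree, the $F_v$ are the limits of those of its finite truncations. Each $F_v$ is an $F$-transform. The map $\boxplus_T$ is continuous and commutes with dilations [DJW, Theorem 4.1, Lemma 7.2].

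Suppose $n=n(T)\ge2$. The iterate $\boxplus_T^k$ is the convolution over a tree $T^{\circ k}$ with $n(T^{\circ k})=n^k$ and $\sup_kM(T^{\circ k})<\infty$ [DJW, Lemma 3.16, Theorem 5.3].

### Previous results

The general limit theorem of Davis, Jekel and Wang [DJW, Theorem 6.1] gives a map $B_T=\mathbb{BP}(T,\cdot):\mathcal P\to\mathcal P$ such that, whenever $k_\ell\to\infty$,
$$\mu_\ell^{\uplus n^{k_\ell}}\to\nu\quad\Longrightarrow\quad\boxplus_T^{k_\ell}\mu_\ell\to B_T(\nu).\tag{1.2}$$
By [DJW, Lemma 7.2],
$$\boxplus_TB_T(\nu)=B_T(\nu^{\uplus n}),\qquad B_T(c\cdot\nu)=c\cdot B_T(\nu).\tag{1.3}$$
Their Questions 8.1–8.3 ask for the converse of (1.2), for injectivity of $B_T$ and continuity of its inverse, and for a classification of stable laws.

Jekel, Oussi and Wysoczański [JOW, Theorem 1.1] proved the analogous forward implication for the trees of walks of growing digraphs whose out-tree homomorphism densities converge. These trees have $M(T)=1$. Jekel and Liu [JL, §9] classified the $T$-infinitely divisible laws under boundedness assumptions.

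Converse results were known for the standard convolutions. Bercovici and Pata [BP, Theorem 6.3] proved that, for $n_\ell\to\infty$, the sequences $\mu_\ell^{*n_\ell}$, $\mu_\ell^{\boxplus n_\ell}$ and $\mu_\ell^{\uplus n_\ell}$ converge or diverge together. For monotone convolution, Wang [W] treated strict domains of attraction, and Anshelevich and Williams [AW] treated infinitely divisible limits. Soong and Hasebe [SH] recently completed the monotone case by proving that every such limit is infinitely divisible.

### New results

The basic estimate is two-sided. Its main content is the case $\chi=\phi_\rho$, which assumes nothing about $\mu$.

**Theorem A.** *Let $M(T)\le M$, $\nu=\mu^{\uplus n(T)}$ and $\rho=\boxplus_T\mu$. Let $\chi$ be either $\phi_\nu$ or $\phi_\rho$. If $50M|\chi(z)|<\Im z$, then*
$$|\phi_\rho(z)-\phi_\nu(z)|\le 14M\,|\chi(z)|\,\frac{\Im\chi(z)}{\Im z}.$$

Call a sequence $(T_\ell)$ *admissible*, with *limit map* $\Lambda:\mathcal P\to\mathcal P$, if $\sup_\ell M(T_\ell)<\infty$ and, with $n_\ell=n(T_\ell)$,
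$$\mu_\ell^{\uplus n_\ell}\to\nu\quad\Longrightarrow\quad\boxplus_{T_\ell}\mu_\ell\to\Lambda(\nu).$$
This includes (1.2), the digraph sequences of [JOW], and free and monotone powers.

**Theorem B.**

1. *The limit map of an admissible sequence is continuous and proper. Moreover, $\boxplus_{T_\ell}\mu_\ell\to\rho$ if and only if $(\mu_\ell^{\uplus n_\ell})$ is tight and all its limit points lie in $\Lambda^{-1}(\rho)$.*
2. *For $n(T)\ge2$, the following three sets coincide and are closed: the set of limits of sequences $\boxplus_T^{k_\ell}\mu_\ell$ with $k_\ell\to\infty$; the set $\bigcap_k\boxplus_T^k(\mathcal P)$ of $T$-infinitely divisible laws; and $B_T(\mathcal P)$.*

Say that *the converse holds at $\rho$* if $\boxplus_{T_\ell}\mu_\ell\to\rho$ always forces $\mu_\ell^{\uplus n_\ell}$ to converge. By Theorem B, this is equivalent to $|\Lambda^{-1}(\rho)|\le1$. Indeed, if there are two preimages, one can let $\mu_\ell^{\uplus n_\ell}$ alternate between them.

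**Theorem C.** *In parts 2 and 3, let $n=n(T)\ge2$.*

1. *For every admissible sequence, the converse holds at each $\rho$ with finite first moment and mean zero. It also holds at each $\rho$ whose support is bounded on one side and for which $\int|t|^{1/2}d\rho<\infty$.*
2. *If more than half of the root's children are leaves, then $B_T$ is a homeomorphism onto the $T$-infinitely divisible laws, and (1.2) is an equivalence.*
3. *For every $\mu\in\mathcal P$ and all $a_k>0$, the sequences $a_k\cdot\boxplus_T^k\mu$, $a_k\cdot\mu^{\uplus n^k}$ and $a_k\cdot\mu^{*n^k}$ converge or diverge together. For each $c>0$, $B_T$ maps $\{\nu:\nu^{\uplus n}=c\cdot\nu\}$ bijectively onto $\{\rho:\boxplus_T\rho=c\cdot\rho\}$.*

Next we show that the fibre in Theorem B need not be a single point. Define
$$P_T(x)=\frac1{n(T)}\sum_{w\in\operatorname{ch}(o)}x^{d_w}.$$

**Theorem D.** *Suppose $n(T)\ge 2$, $P_T(0)\neq0$, and $P_T(e^{-s_0})=0$ for some $s_0$ with $\Re s_0>0$. Let $0<\alpha<1-\frac2\pi|\arg s_0|$. For all sufficiently small $\gamma>0$, the symmetric law $\rho$ with*
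$$F_\rho(z)=z+i\gamma(1-iz)^{1-\alpha}$$
*has a continuum of preimages under $B_T$.*

Let $T_{a,b}$, for $a,b\ge1$, be the tree whose root has $b$ leaf children and $a$ further children, each of which has exactly $b$ children, all leaves. By (1.1), $\boxplus_{T_{a,b}}\mu=\mu^{\uplus a}\rhd\mu^{\uplus b}$.

**Corollary E.**

1. *For $T_{a,b}$, the converse holds at every $\rho$ if and only if $a\le b$.*
2. *For each $p\in(0,1)$, there are a tree and a symmetric law with finite absolute $p$-th moment at which the converse fails.*

Thus Questions 8.1 and 8.2 of [DJW] have negative answers already for the six-vertex tree $T_{2,1}=\{\emptyset,1,2,3,31,32\}$. Neither the proportion $1/2$ in Theorem C(2) nor, for symmetric laws, the moment order $1$ in Theorem C(1) can be lowered. We do not classify all trees for which $B_T$ is injective.

## 2. The comparison estimate

We recall some standard facts. A *Pick function* is a holomorphic map $\mathbb H\to\mathbb H\cup\mathbb R$. The functions $\phi_\mu$ are exactly the Pick functions with $\phi(iy)=o(y)$ as $y\to\infty$. They have the representation
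$$\phi(z)=c+\int_{\mathbb R}\frac{1+tz}{t-z}\,d\sigma_\phi(t),\tag{2.1}$$
with $c\in\mathbb R$ and $\sigma_\phi$ finite and positive. Weak convergence in $\mathcal P$ is equivalent to locally uniform convergence of these functions, and implies weak convergence of the measures $\sigma_\phi$. If $\mu\ne\delta_0$, then $\phi_\mu$ has no zero in $\mathbb H$.

The identity
$$\frac{\phi_\mu(iy)}{iy+\phi_\mu(iy)}=\int\frac{t}{t-iy}\,d\mu(t),\tag{2.2}$$
whose real part is $\int t^2(t^2+y^2)^{-1}d\mu$, shows that
$$Y\subset\mathcal P\text{ is tight}\iff\sup_{\mu\in Y}|\phi_\mu(iy)|=o(y).\tag{2.3}$$

Put $q(z)=\Im\phi(z)/\Im z$. Applying Cauchy–Schwarz to (2.1) gives the Schwarz–Pick inequality
$$|\phi(\zeta)-\phi(z)|\le\sqrt{q(\zeta)q(z)}\,|\zeta-z|.\tag{2.4}$$
If $|\zeta-z|\le\frac12\Im z$, Harnack's inequality shows that $\Im\phi(\zeta)$ and $\Im\phi(z)$ are within a factor $3$ of each other. For such $\zeta$ we therefore have
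$$|\phi(\zeta)-\phi(z)|\le3\min\{\Im\phi(z),\Im\phi(\zeta)\}\frac{|\zeta-z|}{\Im z},\qquad|\phi(\zeta)|\le3|\phi(z)|.\tag{2.5}$$

Soong and Hasebe [SH] apply (2.4) to consecutive points of an orbit. A general tree provides no such orbit, so we compare every vertex with one suitably chosen child of the root.

**Proof of Theorem A.** The hypothesis is an open condition and the conclusion is a closed one. By truncation we may assume that $T$ is finite. Write $n=n(T)$, $\phi=\phi_\nu$, $\psi=\phi_\rho$, $y=\Im z$ and $z_v=F_v(z)$. Then
$$z_v=z+\frac1n\sum_{w\in\operatorname{ch}(v)}\phi(z_w),\qquad\psi(z)=\frac1n\sum_{w\in\operatorname{ch}(o)}\phi(z_w).$$

*The case $\chi=\phi$.* Induction from the leaves, using (2.5), gives
$$|F_v(z)-z|\le3M|\phi_\nu(z)|\le y/2\qquad\text{for all }v.\tag{2.6}$$
This bound also passes to infinite trees. By (2.5) again, $|\psi(z)-\phi(z)|\le9M|\phi(z)|\,\Im\phi(z)/y$.

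*The case $\chi=\psi$.* Put $y_v=\Im z_v\ge y$, $q_v=q(z_v)$ and $\varepsilon=\Im\psi(z)/y$. Then $M\varepsilon<1/50$, and
$$y_v-y=\frac1n\sum_{w\in\operatorname{ch}(v)}q_wy_w.\tag{2.7}$$
Taking $v=o$, we find a child $u$ of the root with $q_uy_u\le\varepsilon y$. In particular $q_u\le\varepsilon$. Set
$$p=\phi(z_u),\qquad L=|z_u-z|+M|p|,\qquad E_v=\frac1n\sum_{w\in\operatorname{ch}(v)}|\phi(z_w)-p|.$$
The recursion gives $|z_v-z_u|\le L+E_v$ for every $v$. We claim that
$$E_v^2\le2\,\frac{d_v}{n}\,q_uL^2\Big(\frac{y_v}{y}-1\Big).\tag{2.8}$$
This is trivial at a leaf. Suppose it holds at each child $w$ of $v$. Since $2Mq_u\le1$,
$$(L+E_w)^2\le2L^2+2E_w^2\le2L^2y_w/y.$$
By (2.4) and Cauchy–Schwarz,
$$E_v^2\le\frac{d_v}{n}\cdot\frac1n\sum_{w\in\operatorname{ch}(v)}q_uq_w(L+E_w)^2\le2\,\frac{d_v}n\,q_uL^2\cdot\frac1{ny}\sum_{w\in\operatorname{ch}(v)}q_wy_w.$$
Together with (2.7), this proves (2.8).

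Taking $v=o$ and $v=u$ in (2.8) gives
$$E_o\le\sqrt2\,\varepsilon L,\qquad E_u\le\sqrt{2M\varepsilon}\,L\le L/5.$$
Also $|z_u-z|\le M|p|+E_u$ and $|p-\psi(z)|\le E_o$. Hence
$$L\le2M|\psi(z)|+2ME_o+E_u\le2M|\psi(z)|+L/3.$$
Thus $L\le3M|\psi(z)|<y/2$, and (2.5) applies to $\zeta=z_u$. Since $\Im p\le\varepsilon y$,
$$|\phi(z)-\psi(z)|\le|\phi(z)-p|+E_o\le(3+\sqrt2)\,\varepsilon L\le14M\varepsilon|\psi(z)|.\qquad\square$$

Write $\Lambda_T(\nu)=\boxplus_T(\nu^{\uplus1/n(T)})$. For an admissible sequence, $\Lambda_{T_\ell}(\nu)\to\Lambda(\nu)$. Hence **Theorem A also holds for $\rho=\Lambda(\nu)$**, with $M=\sup_\ell M(T_\ell)$. In both settings, $\rho=\delta_0$ if and only if $\nu=\delta_0$.

## 3. Proofs of Theorems B and C(3)

**Proof of Theorem B.** (1) Admissibility passes to subsequences, because missing terms of a sequence converging to $\nu$ can be filled in with $\nu$. Given $\nu_j\to\nu$, choose $\ell_1<\ell_2<\cdots$ so that $\Lambda_{T_{\ell_j}}(\nu_j)$ is within Lévy distance $1/j$ of $\Lambda(\nu_j)$. The former sequence tends to $\Lambda(\nu)$, so $\Lambda$ is continuous.

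By Theorem A and (2.3), the preimage of a compact set under $\Lambda$ is tight. It is also closed, so $\Lambda$ is proper.

Put $\nu_\ell=\mu_\ell^{\uplus n_\ell}$. If $\Lambda_{T_\ell}(\nu_\ell)\to\rho$, then Theorem A and (2.3) show that $(\nu_\ell)$ is tight. Each limit point belongs to $\Lambda^{-1}(\rho)$ by admissibility. Conversely, under the stated condition, every subsequence of $\Lambda_{T_\ell}(\nu_\ell)$ has a further subsequence converging to $\rho$.

(2) A $T$-infinitely divisible law is the limit of a constant sequence $\boxplus_T^k\mu_k$. Every limit lies in $B_T(\mathcal P)$ by (1). Finally, (1.3) gives
$$B_T(\nu)=\boxplus_T^k\,B_T(\nu^{\uplus n^{-k}}),\tag{3.1}$$
so each $B_T(\nu)$ is $T$-infinitely divisible. The range is closed because $B_T$ is continuous and proper. $\square$

For $c>0$, define a homeomorphism of $\mathcal P$ by $\Theta_c\nu=c^{-1}\cdot\nu^{\uplus n}$. Then
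$$\phi_{\Theta_c^j\nu}(z)=(n/c)^j\phi_\nu(c^jz).$$

**Lemma 3.1.** *If $Y\subset B_T^{-1}(\rho)$ is nonempty and $\Theta_cY=Y$, then $Y$ is a single point.*

*Proof.* We may assume $\rho\ne\delta_0$, so that $\delta_0\notin Y$. By (2.4), $|\phi_\nu'(iy)|\le|\phi_\nu(iy)|/y$. Therefore $|\phi_\nu(iy)|/y$ is nonincreasing in $y$. If $c\le1$, then for $\nu\in Y$,
$$|\phi_{\Theta_c^j\nu}(i)|\ge n^j|\phi_\nu(i)|\to\infty.$$
This contradicts compactness of $B_T^{-1}(\rho)$, so $c>1$.

By Theorem A, $\phi_\lambda(iy)/\phi_\rho(iy)\to1$ as $y\to\infty$, uniformly over $\lambda\in Y$. For $\nu,\tilde\nu\in Y$ and fixed $y>0$, it follows that
$$\frac{\phi_\nu(iy)}{\phi_{\tilde\nu}(iy)}=\frac{\phi_{\Theta_c^{-j}\nu}(ic^jy)}{\phi_{\Theta_c^{-j}\tilde\nu}(ic^jy)}\longrightarrow1\qquad(j\to\infty).$$
Hence $\nu=\tilde\nu$. $\square$

**Proof of Theorem C(3).** Put $\rho_k=a_k\cdot\boxplus_T^k\mu$ and $\nu_k=a_k\cdot\mu^{\uplus n^k}$. By (1.2) and [BP, Theorem 6.3], the first assertion reduces to showing that $\rho_k\to\rho$ implies convergence of $\nu_k$.

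By Theorem B, $(\nu_k)$ is tight and its set $Y$ of limit points lies in $B_T^{-1}(\rho)$. If $\rho=\delta_0$, we are done. Otherwise put $c_k=a_k/a_{k+1}$. Then
$$c_k\cdot\rho_{k+1}=\boxplus_T\rho_k\to\boxplus_T\rho\neq\delta_0.$$
Thus $(c_k)$ accumulates at neither $0$ nor $\infty$. Distinct positive dilations of $\rho$ are distinct, so $c_k$ converges to some $c>0$. Since $\nu_{k+1}=\Theta_{c_k}\nu_k$, we have $\Theta_cY=Y$. By Lemma 3.1, $\nu_k$ converges.

By (1.3), $B_T$ maps the first set in the statement into the second. It is injective there by Lemma 3.1. If $\boxplus_T\rho=c\cdot\rho$, take $\mu=\rho$ and $a_k=c^{-k}$. Then $\rho_k=\rho$, so $\nu_k=\Theta_c^k\rho$ converges. Its limit is fixed by $\Theta_c$ and is mapped to $\rho$ by $B_T$. $\square$

## 4. Proof of Theorem C(1)

We show that the transforms of two preimages of $\rho$ differ by a function that decays too quickly to be nonzero. Let $\overline D(z,r)$ denote the closed disc with centre $z$ and radius $r$.

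**Lemma 4.1.** *Suppose $\Lambda(\nu)=\Lambda(\tilde\nu)=\rho\ne\delta_0$. Put $\Psi=\phi_\nu-\phi_{\tilde\nu}$ and $b=b(y)=6|\phi_\rho(iy)|$. For all large $y$,*
$$\sup_{\overline D(iy,y/4)}|\Psi|\le2b\cdot2^{-\lfloor y/(24Mb)\rfloor}.$$

*Proof.* By Theorem A and (2.5), both $|\phi_\nu|$ and $|\phi_{\tilde\nu}|$ are at most $b$ on $\overline D(iy,y/2)$ when $y$ is large. Suppose $\overline D(z,6Mb)$ lies in this disc, and let $S$ be the maximum of $|\Psi|$ on $\overline D(z,6Mb)$.

Consider a finite tree with $M(T)\le M$. Let $F_v$ and $\tilde F_v$ be the functions defining $\Lambda_T(\nu)$ and $\Lambda_T(\tilde\nu)$. By induction, $F_v(z)$ and $\tilde F_v(z)$ lie in $\overline D(z,Mb)$. On that disc, Cauchy's estimate gives
$$|\phi_{\tilde\nu}'|\le\frac1{5M},\qquad|\Psi'|\le\frac{S}{5Mb}.$$
The recursion shows that $W=\max_v|F_v(z)-\tilde F_v(z)|$ satisfies $W\le MS+W/5$. Thus $W\le5MS/4$. At the root we obtain
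$$|\phi_{\Lambda_T(\nu)}(z)-\phi_{\Lambda_T(\tilde\nu)}(z)-\Psi(z)|\le\frac S5+\frac W{5M}\le\frac S2.$$
This inequality passes to infinite trees and then to $\Lambda$, where it reads $|\Psi(z)|\le S/2$.

Hence, within $\overline D(iy,y/2)$, the maximum of $|\Psi|$ on a disc centred at $iy$ is at least halved each time the radius decreases by $6Mb$. The lemma follows. $\square$

**Lemma 4.2.** *If $\rho=\Lambda(\nu)$ has support bounded below, then so does $\sigma_{\phi_\nu}$.*

*Proof.* We may assume that $\phi_\nu$ is not a real constant, so $\Im\phi_\nu>0$ on $\mathbb H$. The measure $\sigma_{\phi_\rho}$ vanishes on some $I=(-\infty,x_0)$. Choose a bounded continuous $\omega\ge0$ that is positive exactly on $I$.

The function $\phi_{\Lambda_{T_\ell}(\nu)}$ is the average of $\phi_\nu\circ F_w$ over the children $w$ of the root of $T_\ell$. We can therefore choose children $w_\ell$ with
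$$\int\omega\,d\sigma_{\phi_\nu\circ F_{w_\ell}}\to0.$$
By (2.6) and (2.3), a subsequence of $(F_{w_\ell})$ converges to an $F$-transform $F$. The function $g=\phi_\nu\circ F$ has $\sigma_g(I)=0$. It thus extends holomorphically across $I$, with real values there.

Consequently $F(z)$ leaves every compact subset of $\mathbb H$ as $z$ approaches a point of $I$. By the reflection principle, applied after a Cayley transform, $F$ extends meromorphically across $I$, with $F(I)\subset\mathbb R\cup\{\infty\}$. The extension preserves both open half-planes, so it is locally injective at points of $I$. The local formula $\phi_\nu=g\circ F^{-1}$ now shows that $\sigma_{\phi_\nu}$ vanishes on $F(I)\cap\mathbb R$.

It remains to check that $F(I)$ contains a left half-line. If $F$ has a pole on $I$, this follows because $F(I)$ is open in $\mathbb R\cup\{\infty\}$. Otherwise $\Im F(z)\ge\Im z$ gives $F'\ge1$ on $I$, and the conclusion follows again. $\square$

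We use the following consequence of the Phragmén–Lindelöf principle.

> Let $f$ be bounded and holomorphic on $\mathbb H$ and continuous up to $\mathbb R$. If $t^{-1}\log|f(te^{i\vartheta})|\to-\infty$ for some $\vartheta\in(0,\pi)$, then $f=0$.

Indeed, for $\lambda>0$, the function $f(\xi)e^{-i\lambda\xi}$ has exponential type and is bounded on the sides of two sectors of opening less than $\pi$. It is therefore bounded on $\mathbb H$, and hence bounded by $\sup_{\mathbb R}|f|$. Now let $\lambda\to\infty$.

**Proof of Theorem C(1).** We may assume $\rho\neq\delta_0$. Let $\Psi$ be as in Lemma 4.1. By (2.1), $\Psi(z)=O(1+|z|^2)$ at distance at least $1$ from the supports of $\sigma_{\phi_\nu}$ and $\sigma_{\phi_{\tilde\nu}}$.

If $\rho$ has mean zero, (2.2) and dominated convergence give $b(y)\to0$. By Lemma 4.1, the principle above applies to $f(\xi)=\Psi(\xi+i)/(\xi+i)^2$ with $\vartheta=\pi/2$. Hence $\Psi=0$.

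In the second case, reflection allows us to assume that the support is bounded below. Since $|t/(t-iy)|\le\min(1,|t|/y)\le\sqrt{|t|/y}$, (2.2) and dominated convergence give $b(y)=o(\sqrt y)$. By Lemma 4.2, both representing measures are supported in some $[-R,\infty)$.

For $\Im\xi\ge0$ and real $t$, factoring gives $|(\xi+i)^2-t^2|\ge1$. Therefore
$$f(\xi)=\frac{\Psi\big((\xi+i)^2-R\big)}{(\xi+i)^4}$$
is bounded and holomorphic on the closed upper half-plane. At $\xi=te^{i\pi/4}$, the function $\Psi$ is evaluated at $it^2+O(t)$. Lemma 4.1 with $y=t^2$ gives $t^{-1}\log|f(te^{i\pi/4})|\to-\infty$. Again $\Psi=0$. $\square$

## 5. Proof of Theorem C(2)

We will use a maximum principle on a region preserved by all the maps $F_v$. In this section $\phi=\phi_\mu$, the $F_v$ are given by (1.1), and implied constants depend only on $T$.

**Lemma 5.1.** *Let $\mu\ne\delta_0$. For each sufficiently small $\eta>0$, there is a nonempty open set $\Omega\subset\mathbb H$ such that $|\phi(z)|<\eta\Im z$ on $\Omega$ and $F_v(\Omega)\subset\Omega$ for every $v$.*

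*Proof.* Let $d\tau=(1+t^2)\,d\sigma_\phi$. For $z=x+iy$, write $r=|t-z|$ and
$$\frac{\phi(z)}y=p+iq,\qquad\varepsilon=|p+iq|,$$
$$\beta=\int\frac y{r^3}\,d\tau,\qquad\kappa=\int\frac{y^2}{r^4}\,d\tau,\qquad s=\int\frac{t-x}{r^3}\,d\tau.$$
Since $q=\int r^{-2}d\tau$ and $\phi'(z)=\int(t-z)^{-2}d\tau$, we have
$$\kappa\le\beta\le q\le\varepsilon,\qquad|s|\le q,$$
$$\Re\phi'=q-2\kappa,\qquad|\phi'-q|\le2\beta,\qquad|\phi''|\le2\beta/y.$$

Fix $z$ with $\varepsilon$ small, and write $F_v(z)=z+\lambda_v\phi(z)$. By (2.6), $\lambda_v=O(1)$. Along the segment from $z$ to $F_v(z)$, the quantities $y$ and $r$ change by factors $1+O(\varepsilon)$, uniformly in $t$. The same is then true of $q$, $\beta$ and $\kappa$. Taylor's formula gives
$$\phi(F_v(z))=\phi(z)\big(1+\lambda_v\phi'(z)+O(\varepsilon\beta)\big).\tag{5.1}$$
Substituting in (1.1) yields
$$\lambda_v=d_v+q\sum_{w\in\operatorname{ch}(v)}\lambda_w+O(\beta).$$
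Thus $\lambda_v=d_v+O(\varepsilon)$. Taking imaginary parts and then the supremum over $v$ gives $\Im\lambda_v=O(\beta)$. Hence
$$\Im F_v(z)=y\big(1+q\lambda_v+O(\varepsilon\beta)\big).$$
Combining this with (5.1), we see that the passage from $z$ to $F_v(z)$ multiplies $p+iq$ by
$$1+d_v(\phi'(z)-q)+O(\varepsilon\beta).$$
Writing $\Delta$ for the increment from $z$ to $F_v(z)$, we obtain
$$\Delta\log\varepsilon=-2d_v\kappa+O(\varepsilon\beta),\qquad\Delta(p/\varepsilon)=O(\beta).\tag{5.2}$$

The error $O(\varepsilon\beta)$ can have the wrong sign, so we will correct $\log\varepsilon$ using $\beta$ and $s$. Differentiation under the integral shows that each of
$$\partial_x\beta,\qquad\partial_y\beta-\beta/y,\qquad\partial_xs-2\beta/y,\qquad\partial_ys$$
is $O(\kappa/y)$. Since $F_v(z)-z=y\big(d_v(p+iq)+O(\varepsilon^2)\big)$, integration along the segment gives
$$\Delta\beta=d_vq\beta+O(\varepsilon\kappa+\varepsilon^2\beta),\qquad\Delta s=2d_vp\beta+O(\varepsilon\kappa+\varepsilon^2\beta).\tag{5.3}$$

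By (5.2), (5.3) and $|s|\le q$, there is $C\ge1$ such that, whenever $d_v\ge1$,
$$\begin{aligned}
\Delta\log\varepsilon&\le-2\kappa+C\varepsilon\beta,\\
\Delta\beta&\ge q\beta-C\varepsilon(\kappa+\varepsilon\beta),\\
\Delta(sp/\varepsilon)&\ge2p^2\beta/\varepsilon-Cq\beta-C\varepsilon(\kappa+\varepsilon\beta).
\end{aligned}$$
Define
$$V=\log\varepsilon-C\,sp/\varepsilon-(C^2+2C)\beta.$$
Then $V=\log\varepsilon+O(\varepsilon)$. Since $p^2/\varepsilon+q\ge\varepsilon$, we have
$$\Delta V\le-2\kappa-C\varepsilon\beta+O(\varepsilon)(\kappa+\varepsilon\beta)\le0$$
for small $\varepsilon$. If $d_v=0$, then $F_v$ is the identity and $\Delta V=0$.

Take $\Omega=\{z:\varepsilon<\eta,\ V<\log(\eta/2)\}$. This open set contains $iy$ for all large $y$. If $z\in\Omega$, then at $F_v(z)$ we have $\varepsilon<2\eta$ and $V<\log(\eta/2)$. Therefore $\varepsilon<\frac\eta2e^{O(\eta)}<\eta$ there, so $F_v(z)\in\Omega$. $\square$

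**Lemma 5.2.** *If $n(T)\ge2$ and $\boxplus_T$ is injective, then $B_T$ is injective.*

*Proof.* By (3.1), $B_T(\nu)$ determines each $\rho_k=B_T(\nu^{\uplus n^{-k}})$. Theorem A gives $n^k\phi_{\rho_k}(z)=\phi_\nu(z)+O_{\nu,z}(n^{-k})$, so these laws determine $\nu$. $\square$

**Proof of Theorem C(2).** By Lemma 5.2 and Theorem B, it suffices to prove that $\boxplus_T$ is injective. Suppose $\boxplus_T\mu=\boxplus_T\tilde\mu$. We may assume $\mu\ne\delta_0$.

Take $\Omega$ from Lemma 5.1 with $\eta$ small. Put $\tilde\phi=\phi_{\tilde\mu}$ and $\Psi=\phi-\tilde\phi$. Two applications of Theorem A give $|\tilde\phi|\le2|\phi|$ on $\Omega$. Hence $S=\sup_\Omega|\Psi/\phi|$ is finite.

Fix $z\in\Omega$. By (2.6), all the points $F_v(z)$ and $\tilde F_v(z)$ lie within $O(\eta\Im z)$ of $z$. Put $W=\sup_v|F_v(z)-\tilde F_v(z)|$. Subtracting the two recursions and using (2.4) and (2.5) gives
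$$F_v(z)-\tilde F_v(z)=\sum_{w\in\operatorname{ch}(v)}\Psi(F_w(z))+O(\eta W).\tag{5.4}$$
Since $F_w(z)\in\Omega$, (5.1) yields $|\Psi(F_w(z))|\le(1+O(\eta))S|\phi(z)|$. Thus (5.4) implies $W=O(S|\phi(z)|)$.

Now take $v=o$ in (5.4), so that the left side vanishes. Each of the $n_0>n/2$ leaf children contributes exactly $\Psi(z)$. Therefore
$$n_0|\Psi(z)|\le\big(n-n_0+O(\eta)\big)S|\phi(z)|.$$
Divide by $|\phi(z)|$ and take the supremum over $\Omega$. For small $\eta$, this forces $S=0$. Hence $\mu=\tilde\mu$. $\square$

## 6. Failure of the converse

Write $P=P_T$ and $n=n(T)$. In a suitable coordinate, $\boxplus_T$ is close to a difference operator with symbol $P$. This operator has a kernel, which gives many convolution roots of one law. It also has a bounded right inverse, which lets us take further roots indefinitely.

Choose $\theta$ with
$$\alpha\pi/2<\theta<\pi/2-|\arg s_0|$$
such that $P(e^{-s})\ne0$ on the two closed rays $\Gamma_\pm=e^{\pm i(\pi/2-\theta)}[0,\infty)$. Since $P(1)=1$, this last condition excludes only countably many $\theta$. Put
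$$\Sigma_r=r+\{h\ne0:|\arg h|<\theta\},\qquad X_r=H^\infty(\Sigma_r),$$
with the supremum norm. For $\delta>0$, define an operator on $X_r$ by
$$(A_\delta f)(h)=\frac1n\sum_{w\in\operatorname{ch}(o)}f(h+\delta d_w).$$
The function $e^{-s_0(h-r)/\delta}$ has norm $1$ and lies in $\ker A_\delta$.

Constants in this section depend only on $T$, $\alpha$ and $\theta$. Complex powers are principal.

### The linear equation

**Lemma 6.1.** *The operator $A_\delta$ has a linear right inverse $Q$ on $X_r$ with $\|Q\|\le C_0$, where $C_0$ is independent of $r$ and $\delta$.*

*Proof.* By an affine change of variable, assume $r=0$ and $\delta=1$. Put $c=1/P(0)$ and
$$m(s)=\frac1{P(e^{-s})}-c-(1-c)e^{-s}.$$
Then $m(0)=0$, and $m,m',m''$ decay exponentially along $\Gamma_\pm$. On the half-plane $\Pi_\pm=\{h:\Re(e^{\pm i(\pi/2-\theta)}h)>0\}$, define
$$k_\pm(h)=\int_{\Gamma_\pm}m(s)e^{-sh}\,ds.$$
The direct estimate and two integrations by parts give $|k_\pm(h)|\le C(1+|h|)^{-2}$.

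Write
$$1-P(x)\big(c+(1-c)x\big)=\sum_{j\ge1}b_jx^j.$$
This polynomial vanishes at $1$, so $\sum_jb_j=0$. By the definition of $k_\pm$,
$$A_1k_\pm(h)=\int_{\Gamma_\pm}P(e^{-s})m(s)e^{-sh}\,ds=\sum_j\frac{b_j}{h+j}.$$

For $f\in X_0$, use its nontangential boundary values to define
$$Kf(h)=\frac1{2\pi i}\Big(\int_0^{\infty e^{i\theta}}k_+(h-\xi)f(\xi)\,d\xi-\int_0^{\infty e^{-i\theta}}k_-(h-\xi)f(\xi)\,d\xi\Big).$$
For $h\in\Sigma_0$, the point $h-\xi$ lies in the appropriate half-plane $\Pi_\pm$. The bound on $k_\pm$ shows that $K$ is a bounded operator on $X_0$.

The kernel $\sum_jb_j/(h+j-\xi)$ is $O(|\xi|^{-2})$ at infinity. Cauchy's formula on the sector therefore gives
$$A_1Kf(h)=\sum_jb_jf(h+j).$$
Hence $Qf(h)=cf(h)+(1-c)f(h+1)+Kf(h)$ satisfies $A_1Qf=f$. $\square$

### The nonlinear equation

Since $\alpha\pi/2<\theta$, we can fix $R>0$ such that $\zeta^\alpha\in\Sigma_2$ whenever $\Re\zeta>R$. Let $1\le r\le2$, $\delta>0$ and $f\in X_r$, with $\|f\|<\sin(\alpha\pi/2)$. Define a law $\mu[\delta,f]$ by
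$$\phi_{\mu[\delta,f]}(z)=\frac{i\delta}\alpha\,\zeta^{1-\alpha}\big(1+f(\zeta^\alpha)\big),\qquad\zeta=R-iz.\tag{6.1}$$
The right side has positive imaginary part and is $o(y)$ at $z=iy$, so this law exists. It depends on $f$ only through $f|_{\Sigma_2}$. For fixed $\delta$, it determines $f$.

**Lemma 6.2.** *There are constants $\eta\in(0,\sin(\alpha\pi/2))$ and $\delta_*>0$ with the following property. For $1\le r\le2$ and $0<\delta\le\delta_*$, there is a map $\mathcal R_\delta$ from $\{f\in X_r:\|f\|\le\eta\}$ to $X_r$ such that:*

1. *$\boxplus_T\mu[\delta,f]=\mu[n\delta,\mathcal R_\delta f]$ whenever also $\|\mathcal R_\delta f\|\le\eta$.*
2. *$\|\mathcal R_\delta f-A_\delta f\|\le C(\delta+\|f\|^2)$.*
3. *$\|\mathcal R_\delta f-f\|\le C\delta(1+\|f'\|)$ whenever $f'$ is bounded.*
4. *If $f,g\in X_r$, $\|g\|\le\eta/2$ and $\|f-\mathcal R_\delta g\|\le\eta/(4C_0)$, then $\mathcal R_\delta(g+Qu)=f$ for some $u\in X_r$ with $\|u\|\le2\|f-\mathcal R_\delta g\|$.*

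*Proof.* First replace $T$ by a finite truncation at depth at least two. This does not change $P$, and all estimates below are uniform in the depth. Put $N=\sup_vd_v$. For $h\in\Sigma_r$, define recursively
$$U_v=1+\frac\delta{\alpha h}\sum_{w\in\operatorname{ch}(v)}U_w^{1-\alpha}\big(1+f(H_w)\big),\qquad H_v=hU_v^\alpha.\tag{6.2}$$
We check by induction that, if $\delta$ and $\|f\|$ are below fixed small constants, then
$$|U_v-1|\le\frac{4N\delta}{\alpha|h|}\le\frac12,\qquad H_v\in\Sigma_r.$$

At a leaf, $U_v=1$ and $H_v=h$. Suppose the assertions hold at the children of a non-leaf $v$. Since $|h|\ge1$, each summand in (6.2) has modulus at most $4$ and equals $1+O(\delta+\|f\|)$. This gives the bound on $U_v$, as well as
$$H_v=h+\delta d_v+O\big(\delta(\delta+\|f\|)\big).\tag{6.3}$$
Since $d_v\ge1$, the disc of radius $\delta\sin\theta$ about $h+\delta d_v$ lies in $\Sigma_r$. By (6.3), $H_v$ lies in the concentric disc of half that radius. This completes the induction. Cauchy's estimate also gives
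$$f(H_v)=f(h+\delta d_v)+O\big(\|f\|(\delta+\|f\|)\big),\tag{6.4}$$
which holds trivially at leaves.

Set
$$\mathcal R_\delta f(h)=-1+\frac1n\sum_{w\in\operatorname{ch}(o)}U_w^{1-\alpha}\big(1+f(H_w)\big).$$
Comparing (1.1), (6.1) and (6.2) shows by induction that $R-iF_v(z)=\zeta\,U_v(\zeta^\alpha)$. Thus $\phi_{\boxplus_T\mu[\delta,f]}$ is given by the formula (6.1) with $(n\delta,\mathcal R_\delta f)$ in place of $(\delta,f)$. This proves (1). Part (2) follows from (6.4). Part (3) follows from $U_w=1+O(\delta)$, $H_w=h+O(\delta)$ and convexity of $\Sigma_r$.

Let $E=\mathcal R_\delta-A_\delta$. For fixed $h$, the value $E(f)(h)$ is holomorphic along complex lines in the variable $f$. Take $\eta$ so small that the preceding estimates hold for $\|f\|\le2\eta$. By (2) and Cauchy's estimate, $E$ has Lipschitz constant at most $C(\delta+4\eta^2)/\eta$ on the ball of radius $\eta$. Choosing first $\eta$ and then $\delta_*$ small gives
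$$\|E(f)-E(g)\|\le\frac{\|f-g\|}{2C_0}\qquad(\|f\|,\|g\|\le\eta).\tag{6.5}$$

If $T$ is infinite, the functions $\mathcal R_\delta f$ for its truncations are uniformly bounded on $\Sigma_r$. They converge on $\{\zeta^\alpha:\Re\zeta>R\}$, because the truncated convolutions converge. By Vitali's theorem they converge throughout $\Sigma_r$. The limit satisfies (1)–(3) and (6.5).

Finally, since $A_\delta Q=I$, the equation in (4) is equivalent to
$$u=f-\mathcal R_\delta g-\big(E(g+Qu)-E(g)\big).$$
On the closed ball of radius $2\|f-\mathcal R_\delta g\|$, we have $\|g+Qu\|\le\eta$. By (6.5), the right side is a contraction of this ball into itself. Its fixed point proves (4). $\square$

**Proof of Theorem D.** Fix a sufficiently small $\delta>0$. Put
$$\delta_j=\delta n^{-j},\qquad r_1=1,\qquad r_{j+1}=r_j+\sqrt{\delta_{j+1}}.$$
Since $\sum_j\sqrt{\delta_j}=O(\sqrt\delta)$, all $r_j$ lie in $[1,2]$. Let $\rho_0=\mu[\delta,0]$.

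*Step 1: a continuum of roots.* For $t\in\mathbb C$ with $|t|\le\sqrt\delta$, put
$$g_t(h)=te^{-s_0(h-1)/\delta_1}\in X_1.$$
Then $A_{\delta_1}g_t=0$, so $\|\mathcal R_{\delta_1}g_t\|=O(\delta)$ by Lemma 6.2(2). Part (4) gives a function $f_1^t=g_t+Qu_t$ with
$$\mathcal R_{\delta_1}f_1^t=0,\qquad\|f_1^t\|=O(\sqrt\delta).$$
These functions are distinct, because $g_t=(I-QA_{\delta_1})f_1^t$. Hence the laws $\rho_1^t=\mu[\delta_1,f_1^t]$ are distinct, and each satisfies $\boxplus_T\rho_1^t=\rho_0$.

*Step 2: each root is $T$-infinitely divisible.* Fix $t$ and start with $f_1=f_1^t$. Suppose $f_j\in X_{r_j}$ has norm at most $\eta/2$, and restrict it to $\Sigma_{r_{j+1}}$. On this smaller sector, Cauchy's estimate gives $\|f_j'\|=O(\delta_{j+1}^{-1/2})$. By Lemma 6.2(3),
$$\|\mathcal R_{\delta_{j+1}}f_j-f_j\|=O(\sqrt{\delta_{j+1}}).$$
Apply part (4) with $f=g=f_j$. We obtain $f_{j+1}\in X_{r_{j+1}}$ such that
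$$\mathcal R_{\delta_{j+1}}f_{j+1}=f_j|_{\Sigma_{r_{j+1}}},\qquad\|f_{j+1}\|\le\|f_j\|+C\sqrt{\delta_{j+1}},$$
with $C$ independent of $j$. Summing the increments gives $\|f_{j+1}\|=O(\sqrt\delta)\le\eta/2$, so the construction continues for all $j$. By part (1),
$$\boxplus_T\mu[\delta_{j+1},f_{j+1}]=\mu[\delta_j,f_j].$$
Thus $\rho_1^t$ is $T$-infinitely divisible.

*Step 3: conclusion.* By Theorem B(2), $\rho_1^t=B_T(\lambda_t)$ for some laws $\lambda_t$, which are necessarily distinct. By (1.3),
$$B_T(\lambda_t^{\uplus n})=\boxplus_T\rho_1^t=\rho_0.$$
Hence $\rho_0$ has a continuum of preimages. By (1.3), so does $R^{-1}\cdot\rho_0$. This is the law in the statement, with $\gamma=\delta/(\alpha R^\alpha)$. $\square$

**Proof of Corollary E.** (1) If $a<b$, apply Theorem C(2).

If $a=b$, then $\boxplus_T\mu=\lambda\rhd\lambda$ with $\lambda=\mu^{\uplus a}$. Belinschi [Be, Proposition 3.8] proved that a probability measure has at most one monotone square root. Thus $\boxplus_T$ is injective, and Lemma 5.2 applies.

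If $a>b$, then $P_T(x)=(b+ax^b)/(a+b)$ satisfies $P_T(0)\ne0$ and has a zero in the open unit disc. Theorem D applies.

(2) For $T_{a,1}$ with $a\ge2$, take $s_0=\log a+i\pi$. Since $\arg s_0\to0$ as $a\to\infty$, Theorem D allows some $\alpha>p$ when $a$ is large. By (2.2), the law in that theorem satisfies $\rho(\{|t|>y\})=O(y^{-\alpha})$. Its absolute $p$-th moment is therefore finite. $\square$

## References

[AW] M. Anshelevich and J. D. Williams, *Limit theorems for monotonic convolution and the Chernoff product formula*, Int. Math. Res. Not. 2014, no. 11, 2990–3021.

[Be] S. T. Belinschi, *Complex analysis methods in noncommutative probability*, Ph.D. thesis, Indiana University, arXiv:math/0602343.

[BP] H. Bercovici and V. Pata, *Stable laws and domains of attraction in free probability theory*, with an appendix by P. Biane, Ann. of Math. 149 (1999), 1023–1060.

[DJW] E. Davis, D. Jekel and Z. Wang, *Tree convolution for probability distributions with unbounded support*, arXiv:2102.01214.

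[JL] D. Jekel and W. Liu, *An operad of non-commutative independences defined by trees*, Dissertationes Math. 553 (2020), 1–100.

[JOW] D. Jekel, L. Oussi and J. Wysoczański, *General limit theorems for mixtures of free, monotone, and Boolean independence*, arXiv:2407.02276.

[SH] C.-X. Soong and T. Hasebe, *Khintchine's limit theorem for monotone convolutions*, arXiv:2611.11968.

[W] J.-C. Wang, *Strict limit types for monotone convolution*, J. Funct. Anal. 262 (2012), 35–58.
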